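\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\ve{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Variables of separation for the generalized Kowalevski top
at arbitrary value of the area integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov's variables of separation for the Kowalevski top with the additional
potential $\delta/\sqrt{x_1^2+x_2^2}$ require the area integral to vanish.
We extend them to all values of this integral and to Sokolov's generalization of
the top. The extension consists of three explicit pairs of variables on a curve of
genus four, and it leads to a solution in theta functions. We also find exactly
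when two algebraic variables are enough.
\end{abstract}

\section{Introduction}

The top discovered by Kowalevski \cite{kow89} stays integrable under several
changes of the Hamilton function. Yehia and Bedwehy \cite{yb87} added to it the
singular potential $\delta/\sqrt{x_1^2+x_2^2}$, see also \cite{yeh03}.
Sokolov \cite{sok02} combined this potential with a term linear in momenta.
Both systems are integrable at every value $b$ of the area (square) integral.

Their explicit integration is known in two situations. At $\delta=0$ one has the
Kowalevski variables and their analogue for the Sokolov system \cite{kst03}.
At $b=0$, without the Sokolov term, Tsiganov \cite{ts10} found real variables of
separation on a curve of genus three, which allow any $\delta$. The inverse
transformation, further deformations and a Lax matrix for these variables were
given in \cite{kt11,ts15}, again at $b=0$. We know of no variables of
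separation or quadratures in the literature for $b\delta\neq0$.

Our first aim is to remove the restriction $b=0$ from the construction of
\cite{ts10}. We replace its quadratic polynomial by a cubic one and obtain three
pairs $(q_i,p_i)$ on the four-dimensional phase space. Each pair satisfies the
same separated relation, and the symplectic form is $\sum dq_i\wedge dp_i$
(Theorem \ref{th1}). At $b=0$ the third momentum vanishes, and without the Sokolov
term the other two pairs are those of \cite{ts10}. At $b\neq0$ we get Abel
quadratures on a curve of genus four and their inversion (Theorem \ref{th2}).

Our second aim is to show that three is the least possible number. If
$b\delta\neq0$ and the system has no axial symmetry, then no two algebraic
coordinates separate it, even after a change of time (Theorem \ref{th3}). So the
systems of Yehia--Bedwehy and Sokolov are integrable, but in general they have no
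algebraic separation of variables in the usual sense.

Divisors with more points than degrees of freedom have been used before at
$\delta=0$. The Baker--Akhiezer function of \cite{brs89} has three poles on a
curve of genus three, and two of them become variables of separation at $b=0$
\cite{kuz02}; see also \cite{ms05,ts20}. Motion on nonlinear strata of Jacobians
is studied in \cite{af00}. The last step in the proof of Theorem \ref{th3} is a
version of the converse of Abel's theorem, which goes back to Lie and Darboux,
see \cite{gr76}.

Section 2 contains the variables and the separated relations. Section 3 deals with
the curve and the quadratures, and Section 4 with the question of two variables.

\section{The canonical structure}

\subsection{Description of the model}

We use the Lie--Poisson bracket on $e^*(3)$,
\[
\{J_i,J_j\}=\epsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\epsilon_{ijk}x_k,\qquad
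\{x_i,x_j\}=0,
\]
and its symplectic leaves
\[
\mathcal O_{ab}:\qquad |x|^2=a^2,\qquad \langle x,J\rangle=b,\qquad a>0 .
\]
Let $c,\delta,\ve$ be real constants, and put
\[
r=\sqrt{x_1^2+x_2^2},\qquad
T=J_1^2+J_2^2+\ve^2r^2+\frac{\delta}{r},\qquad
\alpha=2J_3^2+cx_1+2\ve x_2J_3 .
\]
The equations of motion are $\dot f=\{f,H_1\}$, and the integrals are
\bq\label{H}
\begin{aligned}
H_1&=T+\alpha=J_1^2+J_2^2+2J_3^2+cx_1+\frac{\delta}{r}+2\ve x_2J_3+\ve^2r^2,\\
H_2&=T^2+r^2(c^2+2\ve^2\alpha)-W,
\end{aligned}
\eq
where
\begin{align*}
W={}&2c\bigl(x_1(J_1^2-J_2^2)+2x_2J_1J_2\bigr)
+4\ve J_3\bigl(2x_1J_1J_2-x_2(J_1^2-J_2^2)\bigr)\\
&+4\ve^2(x_1J_1+x_2J_2)^2 .
\end{align*}
At $\delta=\ve=0$ this is the Kowalevski top, and at $\ve=0$ it is the system of
\cite{yb87}. In general $H_1$ is the Hamiltonian of \cite{sok02}, up to a rotation
about the third axis and the constant $\ve^2a^2$. The equality $\{H_1,H_2\}=0$
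will follow from our calculations.

At $c=\ve=0$ the system is axially symmetric. Unless stated otherwise, we assume
that $(c,\ve)\neq(0,0)$.

Introduce the polar components
\[
x_1+\ii x_2=r\ee^{\ii\varphi},\qquad
J_1+\ii J_2=(J_r+\ii J_\varphi)\,\ee^{\ii\varphi},\qquad
p_r=\frac{J_\varphi}{x_3},
\]
so that $a^2=r^2+x_3^2$ and $b=rJ_r+x_3J_3$. The function
$rJ_\varphi=x_1J_2-x_2J_1$ commutes with $J_3$, and
$\{x_j,rJ_\varphi\}=x_jx_3$ for $j=1,2$. Also $\{r,J_3\}=0$ and
$\{\varphi,J_3\}=1$. Hence, where $rx_3\neq0$, the symplectic form of every leaf is
\bq\label{om}
\omega=dr\wedge dp_r+d\varphi\wedge dJ_3 .
\eq

\subsection{The variables and the separated relations}

Define four polynomials in an auxiliary variable $\lambda$:
\bq\label{B}
\begin{gathered}
U=\alpha-r\lambda,\qquad Z=c^2+2\ve^2U-\lambda^2,\\
G=x_3^2Z+2r(J_1^2+J_2^2)\lambda+W,\qquad B=UG-2b^2Z .
\end{gathered}
\eq
Our coordinates $q_1,q_2,q_3$ are the roots of the cubic polynomial $B$.
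They do not depend on $\delta$.

Since $U-H_1=-T-r\lambda$, the definitions (\ref{H}) give
\[
G=(U-H_1)^2-H_2-2\delta\lambda+a^2Z .
\]
Therefore $B(\lambda)=F(U(\lambda),\lambda)$, where
\bq\label{F}
F(u,q)=u\bigl((u-H_1)^2-H_2-2\delta q\bigr)+(a^2u-2b^2)(c^2+2\ve^2u-q^2).
\eq
Put $u_i=U(q_i)$. The three points $(u_i,q_i)$ are cut out on the cubic curve
$F=0$ by the line
\bq\label{line}
u+rq=\alpha .
\eq

To define the momenta we need the functions
\[
q_0=c\cos\varphi+2\ve J_3\sin\varphi,\qquad
\sigma=c\sin\varphi-2\ve J_3\cos\varphi,\qquad \tau=q_0-\lambda,
\]
which satisfy
\bq\label{q0}
q_0^2+\sigma^2=c^2+4\ve^2J_3^2,
\eq
and the polynomials
\bq\label{MN}
M=2J_3J_r-x_3\tau,\qquad N=\sigma J_r+J_\varphi\tau,\qquad Q=ZM^2-2UN^2 .
\eq
Let $\mathcal U\subset\mathcal O_{ab}$ be the open set where $rx_3\neq0$, the four
roots of $Q$ are distinct, and none of them is a root of $(c^2-\lambda^2)N$.

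\begin{lem}\label{lem1}
The identity $\tau B=rQ$ holds, so the roots of $Q$ are $q_0,q_1,q_2,q_3$.
The set $\mathcal U$ is dense in $\mathcal O_{ab}$.
\end{lem}

\begin{proof}
Put $\tilde\tau=q_0+\lambda+2\ve^2r$. In polar components
\[
W=2r\bigl(q_0(J_r^2-J_\varphi^2)-2\sigma J_rJ_\varphi\bigr)+4\ve^2r^2J_r^2 ,
\]
and with the help of (\ref{q0}) we get
\[
U=2J_3^2+r\tau,\qquad Z=\sigma^2+\tau\tilde\tau,\qquad
G=x_3^2Z+2r(\tilde\tau J_r^2-\tau J_\varphi^2-2\sigma J_rJ_\varphi).
\]
Thus $\tau G=Z(x_3^2\tau+2rJ_r^2)-2rN^2$. The identity now follows from
\[
(2J_3^2+r\tau)(x_3^2\tau+2rJ_r^2)-2\tau(rJ_r+x_3J_3)^2=rM^2 .
\]

For the second statement fix $x$ and $J_3$, and hence $J_r=(b-x_3J_3)/r$, so that
\[
r\,x_3\,\sigma\, J_3\,J_r\,(q_0^2-c^2)\,U(c)\,U(-c)\neq0 .
\]
None of these factors vanishes identically. As $J_\varphi\to\infty$, we have
$Q/J_\varphi^2\to-2U\tau^2$. So one root of $Q$ goes to infinity, one tends to the
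root of $U$, which differs from $q_0$, and two tend to $q_0$. The last two are
distinct, because $Q(q_0)=0$ and $Q'(q_0)=8\sigma J_3^2J_rJ_\varphi+O(1)$. None of
the limits equals $\pm c$. The root of $N$ tends to $q_0$, where
$ZM^2=4\sigma^2J_3^2J_r^2\neq0$, so it is not a root of $Q$. The conditions
defining $\mathcal U$ thus hold for large $J_\varphi$. Being polynomial in
$J_\varphi$, they fail for only finitely many values of it.
\end{proof}

On $\mathcal U$ we put, for $i=0,1,2,3$,
\bq\label{p}
v_i=\frac{M(q_i)}{2N(q_i)},\qquad
p_i=\frac1{4\ve}\ln\frac{1+2\ve v_i}{1-2\ve v_i},
\eq
with $p_i=v_i$ at $\ve=0$. The equation $Q(q_i)=0$ means that
\bq\label{uv}
u_i=2v_i^2\,(c^2+2\ve^2u_i-q_i^2),\qquad\mbox{or}\qquad
(1-4\ve^2v_i^2)\,u_i=2v_i^2(c^2-q_i^2).
\eq
Since $q_i\neq\pm c$, it follows that $4\ve^2v_i^2\neq1$. So $p_i$ is defined
locally, and the branch of the logarithm plays no role below.

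\begin{thm}\label{th1}
For all $b$ and $\delta$, the three pairs $(q_i,p_i)$ satisfy on $\mathcal U$ the
separated relations
\bq\label{sep}
F(u_i,q_i)=0,\qquad u_i=(c^2-q_i^2)\,\frac{\sinh^2 2\ve p_i}{2\ve^2},\qquad i=1,2,3,
\eq
where $u_i=2(c^2-q_i^2)p_i^2$ at $\ve=0$. The symplectic form of the leaf is
\bq\label{can}
\omega=dq_1\wedge dp_1+dq_2\wedge dp_2+dq_3\wedge dp_3 .
\eq
At $b=0$ one may take $p_3=0$, and then $(q_1,p_1,q_2,p_2)$ are canonical variables
of separation.
\end{thm}

\begin{proof}
The relations (\ref{sep}) follow from $B(q_i)=0$, from (\ref{uv}) and from
$2\ve v_i=\tanh2\ve p_i$.

By continuity it is enough to prove (\ref{can}) for $\ve\neq0$ and
$p_r^2\neq\ve^2$. Write
\[
M=x_3(\lambda-\mu),\qquad N\pm\ve M=\ell_\pm(\lambda-\nu_\pm),\qquad
\ell_\pm=-x_3(p_r\mp\ve),
\]
and put $\Pi(\lambda)=\prod_{i=0}^3(\lambda-q_i)=-Q/x_3^2$ and
$s=\sum_{i=0}^3q_i$. We have
\[
4\ve p_i=\ln\frac{\ell_+(q_i-\nu_+)}{\ell_-(q_i-\nu_-)},\qquad
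dq_i\wedge d\ln(q_i-\nu_\pm)=d\nu_\pm\wedge d\ln(q_i-\nu_\pm).
\]
Summation over the four roots gives
\bq\label{sum4}
4\ve\sum_{i=0}^3dq_i\wedge dp_i=ds\wedge d\ln\frac{\ell_+}{\ell_-}
+d\nu_+\wedge d\ln\Pi(\nu_+)-d\nu_-\wedge d\ln\Pi(\nu_-).
\eq
At $\lambda=\nu_\pm$ we have $N^2=\ve^2M^2$ and so $Q=M^2(c^2-\lambda^2)$. Hence
\[
\Pi(\nu_\pm)=(\nu_\pm-\mu)^2(\nu_\pm^2-c^2),\qquad
d\nu_\pm\wedge d\ln\Pi(\nu_\pm)=2\,d\mu\wedge d\ln(\nu_\pm-\mu).
\]
The polynomials $N\pm\ve M$ agree at $\lambda=\mu$, that is,
$\ell_+(\nu_+-\mu)=\ell_-(\nu_--\mu)$. So the right-hand side of (\ref{sum4})
equals $d(s-2\mu)\wedge d\ln(\ell_+/\ell_-)$. From the coefficient of $\lambda^3$
in $Q$ and from the formula for $\ell_\pm$ we find
\[
s-2\mu=2r(p_r^2-\ve^2),\qquad
d\ln\frac{\ell_+}{\ell_-}=\frac{2\ve\,dp_r}{p_r^2-\ve^2}.
\]
Therefore
\bq\label{four}
\sum_{i=0}^3dq_i\wedge dp_i=dr\wedge dp_r .
\eq

For the root $q_0$ we have $v_0=J_3/\sigma$. By (\ref{q0}),
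$\sigma\,dq_0\wedge d\sigma=4\ve^2J_3\,dq_0\wedge dJ_3$. Since
$\partial q_0/\partial\varphi=-\sigma$, we obtain
\[
dq_0\wedge dp_0=\frac{dq_0\wedge(\sigma\,dJ_3-J_3\,d\sigma)}{\sigma^2-4\ve^2J_3^2}
=\frac{dq_0\wedge dJ_3}{\sigma}=-d\varphi\wedge dJ_3 .
\]
Subtracting this from (\ref{four}) and using (\ref{om}), we get (\ref{can}).

At $b=0$ we have $B=UG$. If $q_3$ is the root of $U$, then $v_3=0$ by (\ref{uv}).
\end{proof}

\begin{rem}
At $\ve=0$ and $b\ne0$ the separated relation is
\bq\label{sep0}
\bigl(2(c^2-q^2)p^2-H_1\bigr)^2-H_2-2\delta q+a^2(c^2-q^2)-\frac{b^2}{p^2}=0 .
\eq
At $b=\ve=0$ the functions $q_{1,2}/4$ and $4p_{1,2}$ are the variables of
\cite{ts10}, and they satisfy (\ref{sep0}) without its last term. The term with
$a^2$ is printed with the opposite sign in the arXiv version of \cite{ts10}. Our
sign agrees with \cite{kt11}.
\end{rem}

\begin{rem}
The set of three points $(q_i,v_i)$ is invariant under complex conjugation, but at
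$b\neq0$ the individual points need not be real. For $x=J=(0,1,1)$, $c=1$ and
$\ve=0$ we get $B=\lambda^3+4\lambda^2+3\lambda-6$, which has one real root.
\end{rem}

\begin{rem}\label{inverse}
Let $b\neq0$ and $J_3\neq0$. The initial variables are recovered from the three
points as follows. The line (\ref{line}) gives $r$ and $\alpha$, and hence $U$ and
$Z$. The three values $v_i$ determine the fractional linear function
$v(\lambda)=M/(2N)$, and $q_0$ is the fourth solution of $U=2Zv^2$. Then
\begin{gather*}
x_3^2=a^2-r^2,\qquad 2J_3^2=U(q_0),\qquad \sigma=\frac{J_3}{v(q_0)},\qquad
\ee^{\ii\varphi}=\frac{q_0+\ii\sigma}{c-2\ii\ve J_3},\\
J_r=\frac{b-x_3J_3}{r},\qquad J_\varphi=-\frac{x_3}{2v(\infty)} .
\end{gather*}
At the zero $\mu$ of $v$ we have $U(\mu)=2bJ_3/x_3$, which fixes the relative sign
of $x_3$ and $J_3$. The remaining sign corresponds to the symmetry
$(x_2,x_3,J_2,J_3)\to-(x_2,x_3,J_2,J_3)$ of the top.
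\end{rem}

\section{The separation curve and the quadratures}

\subsection{The curve of genus four}

Let $b\neq0$. We substitute constants $H_1=h$ and $H_2=k$ in (\ref{F}) and write
\[
R=(u-h)^2-k,\qquad e=a^2u-2b^2,\qquad n=c^2+2\ve^2u,\qquad z=n-q^2,
\]
so that $F=u(R-2\delta q)+ez$. Let $\mathcal E$ be the projective cubic $F=0$, and
let $\mathcal C$ be the smooth model of its double covering
\bq\label{curve}
\mathcal C:\qquad F(u,q)=0,\qquad v^2=\frac{u}{2z}.
\eq
By (\ref{uv}) the points $P_i=(u_i,q_i,v_i)$, $i=1,2,3$, lie on $\mathcal C$.
Denote the involution $v\to-v$ by $\iota$, and put
\bq\label{Om}
\begin{gathered}
\Omega=\frac{v\,dq}{2F_u}=-\frac{v\,du}{2F_q},\\
\omega_1=2(u-h)\Omega,\qquad \omega_2=\Omega,\qquad \omega_3=2q\,\Omega,\qquad
\omega_4=\frac{dq}{F_u}.
\end{gathered}
\eq

We call $(h,k)\in\mathbb C^2$ \emph{regular} if $\mathcal E$ is smooth and the
conics $z=0$ and $R=2\delta q$ meet in four distinct affine points, all with
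$u\neq0$. This is a Zariski open condition.

\begin{lem}\label{lem2}
For each $h$, all but finitely many pairs $(h,k)$ are regular. For a regular pair,
$\mathcal C$ is connected and has genus four, and $\omega_1,\dots,\omega_4$ form a
basis of holomorphic differentials. The first three are odd under $\iota$, and
$\omega_4$ is even.
\end{lem}

\begin{proof}
For fixed $h$ the cubics form a pencil with parameter $k$. Its base points are
$(u,q)=(0,\pm c)$ and the three points at infinity given by $u(u^2-a^2q^2)=0$. The
points at infinity are distinct, hence smooth. At $(0,\pm c)$ the derivative $F_u$
is a nonconstant function of $k$. So the general cubic is smooth by Bertini's
theorem. The conic $z=0$ is a parabola or a pair of parallel lines. On it the
function $(u-h)^2-2\delta q$ has degree four and is nonconstant on each component.
This gives the second condition for all but finitely many $k$.

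On $\mathcal E$ we have $u/z=-e/(R-2\delta q)$, so $u/z$ is finite and nonzero at
$(0,\pm c)$. Thus in the affine part $u/z$ has no zeros, and it has four simple
poles at the common points of the two conics. At infinity it has simple zeros at the
two points where $u\sim\pm aq$, and a double zero at the third point, where
$u\to2b^2/a^2$. The covering has six branch points, so it is connected and of genus
four.

The form $dq/F_u$ has no zeros or poles on $\mathcal E$. On $\mathcal C$ it has
simple zeros at the six ramification points. Multiplying by $v$, we see that the
divisor of $\Omega$ is the pull-back of the line at infinity. Hence $\Omega$,
$u\Omega$ and $q\Omega$ are holomorphic. They are linearly independent and odd,
while $\omega_4$ is even.
\end{proof}

\subsection{The quadratures and their inversion}

On the level surface $H_1=h$, $H_2=k$ in $\mathcal U$ consider the closed forms
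\[
\theta_j=\omega_j(P_1)+\omega_j(P_2)+\omega_j(P_3),\qquad j=1,\dots,4 .
\]
Equation (\ref{line}) and Abel's theorem for three collinear points of a cubic give
\bq\label{rel}
\theta_1+2T\theta_2+r\theta_3=0,\qquad \theta_4=0 .
\eq
Let $t_1,t_2,t_3$ be local primitives of $\theta_1,\theta_2,\theta_3$. Write the
vector of normalized holomorphic differentials of $\mathcal C$ as
$\sum_{j=1}^4A_j\omega_j$, where $A_j\in\mathbb C^4$. The Abel image of
$P_1+P_2+P_3$, shifted by the vector of Riemann constants, is then
$A_0+t_1A_1+t_2A_2+t_3A_3$ with a constant $A_0$. We put
\[
\Theta(t_1,t_2,t_3)=\vartheta(A_0+t_1A_1+t_2A_2+t_3A_3),\qquad
\Theta_j=\frac{\partial\Theta}{\partial t_j},
\]
where $\vartheta$ is the Riemann theta function of $\mathcal C$.

\begin{thm}\label{th2}
Let $b\neq0$ and let $(h,k)$ be regular. On the level surface in $\mathcal U$ the
forms $\theta_1,\theta_2$ are dual to the Hamiltonian vector fields of $H_1,H_2$.
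Along the motion
\bq\label{quad}
\theta_1=dt,\qquad\theta_2=0,\qquad\theta_3=-\frac{dt}{r},\qquad\theta_4=0 .
\eq
Thus $t_1-t$ and $t_2$ are constant. The function $t_3(t)$ and the values of $r$
and $T$ are given by
\bq\label{theta}
\Theta(t_1,t_2,t_3)=0,\qquad r=\frac{\Theta_3}{\Theta_1},\qquad
T=\frac{\Theta_2}{2\Theta_1}.
\eq
The pair $(r,\alpha)=(r,h-T)$ is a system of local coordinates on the level surface.
The variables $x,J$ are the algebraic functions of this pair defined by
(\ref{line}), (\ref{curve}) and Remark \ref{inverse}.
\end{thm}

\begin{proof}
If $u_i=0$, then $B(q_i)=0$ gives $q_i=\pm c$. So $u_i\neq0$ and $v_i\neq0$ on
$\mathcal U$. Since the roots of $B$ are simple, $F_u$ and $F_q$ do not vanish
together at $(u_i,q_i)$. From (\ref{uv}) and from $dp_i=dv_i/(1-4\ve^2v_i^2)$ we get
\[
dq_i\wedge dp_i=\frac{v_i}{2u_i}\,dq_i\wedge du_i
=\Omega(P_i)\wedge\frac{F_u\,du_i+F_q\,dq_i}{u_i}.
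\]
Here $\Omega(P_i)$ is either of the two expressions (\ref{Om}) with a nonzero
denominator, regarded as a form on the leaf. Differentiating (\ref{sep}), we see
that the last factor equals $2(u_i-H_1)dH_1+dH_2$. So (\ref{can}) becomes
\bq\label{aa}
\omega=\theta_1\wedge dH_1+\theta_2\wedge dH_2 .
\eq
As $\omega$ is nondegenerate, the four forms on the right are independent. The level
surfaces are Lagrangian by (\ref{aa}), so $\{H_1,H_2\}=0$. Contraction of (\ref{aa})
with the Hamiltonian vector fields proves the duality. Now (\ref{quad}) follows
from (\ref{rel}).

On the level surface the points $P_i$ are locally functions of the line
(\ref{line}). Since $\theta_1\wedge\theta_2\neq0$, we get $dr\wedge d\alpha\neq0$.

It remains to prove (\ref{theta}). The functions $1$, $q$, $1/v$ are linearly
independent on $P_1,P_2,P_3$. Otherwise $N-ML$ would have three roots for some
polynomial $L$ of degree at most one. Then $M$ would divide $N$ and $Q$, which is
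excluded on $\mathcal U$. Since $\omega_4=2\Omega/v$ and $\Omega$ has no affine
zeros, the only holomorphic differential vanishing at the three points is, up to a
factor, $\omega_1+2T\omega_2+r\omega_3$.

We now use Riemann's vanishing and singularity theorems \cite[Ch.~2]{gh78}. The
function $\vartheta$ vanishes at the shifted image of any effective divisor of
degree $g-1=3$. If the holomorphic differential vanishing on this divisor is unique
up to a factor, then the gradient of $\vartheta$ is nonzero and corresponds to that
differential. Hence $\Theta=0$ and $(\Theta_1:\Theta_2:\Theta_3)=(1:2T:r)$. In
particular $\Theta_3\neq0$, so the equation $\Theta=0$ determines $t_3$ locally.
\end{proof}

\begin{rem}\label{kowal}
At $\delta=0$ the function $\eta=2Rqv$ satisfies
\bq\label{kow}
\eta^2=-2R\,(uR+ne),\qquad \Omega=-\frac{du}{4\eta},
\eq
because then $v^2=-e/(2R)$ and $q^2=(uR+ne)/e$. For generic $(h,k)$ this is a curve
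of genus two, and at $\ve=0$ it is the Kowalevski curve. It is doubly covered by
$\mathcal C$, and $\omega_1,\omega_2$ descend to it. By the Riemann--Roch theorem
the image of $P_1+P_2+P_3$ is equivalent to $S_1+S_2+\infty$, and by Abel's theorem
$\theta_j=\omega_j(S_1)+\omega_j(S_2)$ for $j=1,2$. Since
$\theta_1\wedge\theta_2\ne0$, the pair $S_1,S_2$ is generically unique, and
$u(S_1),u(S_2)$ are independent algebraic functions. So at $\delta=0$ the three
points reduce to two, in agreement with \cite{kow89,kst03}.
\end{rem}

\section{Separation in two variables}

In this section the leaf is complexified, and $r\neq0$ is adjoined to the
coordinates. The result is an irreducible variety, and the definition of
$\mathcal U$ gives a nonempty Zariski open subset of it. Formulae (\ref{rel}) and
(\ref{aa}) remain valid there. Let $X_{hk}$ be the complex level surface $H_1=h$,
$H_2=k$.

We say that the motion on $X_{hk}$ is \emph{algebraically separable} if
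\bq\label{def}
f_1(s_1)\,\dot s_1+f_2(s_2)\,\dot s_2=0
\eq
on some nonempty open subset of $X_{hk}$. Here $s_1,s_2$ are branches of algebraic
functions on $X_{hk}$ with $ds_1\wedge ds_2\neq0$, and $f_1,f_2$ are algebraic
functions of one variable, not both zero.

This is a weak requirement. It does not involve the Poisson bracket, it allows any
dependence on $h$ and $k$, and it is not affected by a change of time.

\begin{thm}\label{th3}
If $b\delta=0$ or $c=\ve=0$, then the motion on the generic level surface is
algebraically separable. In all other cases it is not algebraically separable on
$X_{hk}$ for any $(h,k)$ outside a countable union of locally analytic subsets of
$\mathbb C^2$ of dimension at most one. In particular, it is not algebraically
separable for almost all real $(h,k)$.
\end{thm}

At $b=0$ the derivation of (\ref{aa}) applies to the two pairs of Theorem \ref{th1},
and the equation $\theta_2=0$ has the form (\ref{def}) with $s_i=q_i$. At
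$\delta=0$, $b\ne0$ we use Remark \ref{kowal}. At $c=\ve=0$ the momentum $J_3$ is
constant, so $\dot r$ and $\dot\varphi$ are algebraic functions of $r$, and we take
$s_1=r$, $s_2=\cos\varphi$. This proves the first statement. For the rest of the
section
\bq\label{gen}
b\,\delta\neq0,\qquad (c,\ve)\neq(0,0).
\eq

\subsection{The periods of the differential $\Omega$}

\begin{lem}\label{lem3}
Let $\gamma\in H_1(\mathcal C,\mathbb Q)$ satisfy $\iota\gamma=-\gamma$, and
transport it over a polydisc of regular values $(h,k)$. If $\oint_\gamma\Omega=0$
on the whole polydisc, then $\gamma=0$.
\end{lem}

\begin{proof}
We first show that all holomorphic periods of $\gamma$ are rational functions of $k$.

Shrink the polydisc and represent $\gamma$ by a contour that avoids infinity and
the zeros of $uzF_u$, and whose projection to the $q$-plane does not depend on
$(h,k)$. Put
\[
\langle f\rangle=\oint_\gamma f\,\Omega,\qquad
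w=\frac zu=\frac1{2v^2},\qquad \Phi=\frac Fu=R-2\delta q+ew .
\]
Below $g$ is a polynomial in $u$, and a prime denotes $d/du$.

\emph{Step 1.} At fixed $q$ the equation $\Phi=0$ gives $\partial_ku=1/\Phi_u$ and
$\partial_hu=2(u-h)\partial_ku$. Moreover $\Omega=(v/2u)\,\partial_ku\,dq$. For any
function $f(u,q)$ we have $\partial_h(f\partial_ku)=\partial_k(f\partial_hu)$, so
\[
\partial_h\langle u^j\rangle=2\,\partial_k\langle u^{j+1}-hu^j\rangle .
\]
Since $\langle1\rangle=0$, induction shows that every $\langle u^j\rangle$,
$j\geq0$, is a polynomial in $k$ with coefficients analytic in $h$. From now on $h$
is fixed.

\emph{Step 2.} On the double covering $v^2=u/(2z)$ of the $(u,q)$-plane consider
the form $\beta=\frac12\,gv\,(n\,dq-\ve^2q\,du)$. Using
\[
v_u=v\Bigl(\frac1{2u}-\frac{\ve^2}{z}\Bigr),\qquad v_q=\frac{vq}{z},\qquad
d\Phi\wedge\Omega=\frac{v}{2u}\,du\wedge dq,
\]
we find $d\beta=\bigl(n(ug'+g/2)+2\ve^2ug\bigr)\,d\Phi\wedge\Omega$. The
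Gelfand--Leray formula $\partial_k\oint\beta=\oint d\beta/d\Phi$ and Step 1 show that
$\oint_\gamma\beta$ is a polynomial in $k$. On the curve, where $2\delta q=R+ew$,
\[
\beta=gu\,(n\Phi_u+\ve^2q\Phi_q)\,\Omega
=g\,(unR'-\ve^2uR+\chi w)\,\Omega,
\]
with
\[
\chi=\ve^2ue+2b^2n=a^2\ve^2u^2+2b^2\ve^2u+2b^2c^2 .
\]
By (\ref{gen}), $\chi$ is a nonzero polynomial. We conclude that
$\langle\chi gw\rangle$ is a polynomial in $k$ for every $g$. Since $\delta\neq0$
and $2\delta q=R+ew$, the same is true for $\langle\chi gq\rangle$.

\emph{Step 3.} On the curve we have $d(1/v)=v\,dw$ and
\[
v\,du=4(\delta u+qe)\,\Omega,\qquad
v\,dw=4\bigl(\delta(2\ve^2-w)-q(R'+a^2w)\bigr)\,\Omega .
\]
Therefore $d(ge/v)=4(gE_0+g'E_1)\,\Omega$, where
\begin{align*}
E_0&=e\bigl(\delta(2\ve^2-w)-q(R'+a^2w)\bigr)+2a^2w(\delta u+qe),\\
E_1&=2ew(\delta u+qe).
\end{align*}
Let $\equiv$ denote equality on the curve modulo polynomials in $u$ and $k$. From
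$ew=2\delta q-R$ and $q^2=n-uw$ we get
\[
ew\equiv2\delta q,\qquad qew\equiv-2\delta uw-qR .
\]
Substitution gives
\[
E_0\equiv-q\Delta',\qquad E_1\equiv-2q\Delta,\qquad\mbox{where}\quad
\Delta=eR+2\delta^2u .
\]
An exact form has no periods. So, by Step 1,
\bq\label{exact}
\bigl\langle q\,(2\Delta g'+\Delta'g)\bigr\rangle\in\mathbb C(k)
\qquad\mbox{for all } g\in\mathbb C(k)[u].
\eq

\emph{Step 4.} Consider the ideal
\[
I=\bigl\{g\in\mathbb C(k)[u]:\ \langle qgf\rangle\in\mathbb C(k)
\mbox{ for all } f\in\mathbb C(k)[u]\bigr\}.
\]
It contains $\chi$ by Step 2. Applying (\ref{exact}) to the products $gf$, we see
that $g\in I$ implies $\Delta g'\in I$. So the monic generator $g_0$ of $I$ divides
both $\chi$ and $\Delta g_0'$. Suppose that $g_0$ has a root $u_*$. It is a root of
$\chi$, so it does not depend on $k$. Comparing its multiplicities in $g_0$ and
$g_0'$, we get
\[
\Delta(u_*)=(a^2u_*-2b^2)\bigl((u_*-h)^2-k\bigr)+2\delta^2u_*=0
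\]
identically in $k$. Then $a^2u_*=2b^2$ and $\delta^2u_*=0$, contrary to (\ref{gen}).
Thus $g_0=1$, and $\langle q\rangle$ is rational in $k$.

\emph{Step 5.} The periods of $\omega_1,\omega_2,\omega_3$ over $\gamma$ are
therefore single-valued in $k$. The period of $\omega_4$ is zero because $\gamma$ is
odd. A rational homology class is determined by its holomorphic periods, so $\gamma$
is invariant under the monodromy in $k$.

By (\ref{uv}), $u$ is a rational function of $q$ and $v$. So our curves are the
level curves of the rational function $(u-h)^2-2\delta q+ew$ on the $(q,v)$-plane.
After resolving its indeterminacy, they become the general fibres of a morphism
$S\to\mathbb P^1$, where $S$ is a smooth projective rational surface. The global
invariant cycle theorem \cite[Th.~4.1.1]{del71} says that every monodromy invariant
class in $H^1(\mathcal C,\mathbb Q)$ is the restriction of a class in
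$H^1(S,\mathbb Q)$. The last group is zero, so $\gamma=0$ by Poincar\'e duality.
\end{proof}

\subsection{The proof of nonseparability}

We exclude three sets of values $(h,k)$. The first consists of the values that are
not regular. The second consists of the values for which a component of $X_{hk}$
lies outside $\mathcal U$. It is contained in an algebraic curve, because the
complement of $\mathcal U$ has dimension at most three. To define the third, cover
the regular values by countably many polydiscs, and take the zero sets of
$\oint_\gamma\Omega$ for all nonzero odd rational classes $\gamma$. These are proper
analytic subsets by Lemma \ref{lem3}.

Fix any other pair $(h,k)$ and suppose that (\ref{def}) holds. We shrink the open set
whenever necessary.

\medskip\noindent\emph{Step 1: the form $\theta_2$ separates.}
The closed forms $\psi=f_1ds_1+f_2ds_2$ and $\theta_2$ both vanish on the vector
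field of $H_1$. So $\theta_2=m\psi$, where $m$ is algebraic and $dm\wedge\psi=0$. If
$m$ is constant, we include it in $f_1,f_2$. Otherwise $\theta_2=f\,dm$ with $f$
algebraic and $df\wedge dm=0$, so $f$ is an algebraic function of $m$. In that case
we take $s_1=m$, $f_1=f$, $f_2=0$ and any algebraic $s_2$ independent of $m$. In
both cases we may assume that
\bq\label{split}
\theta_2=f_1(s_1)\,ds_1+f_2(s_2)\,ds_2 .
\eq

\medskip\noindent\emph{Step 2: the forms $\theta_1$ and $\theta_3$ separate too.}
Let $\Gamma_l$, $l=1,2$, be the smooth projective curve with function field
$\mathbb C(s_l,f_l)$. Let $Y$ be a smooth projective surface whose function field is
generated by our branches of $x,J,r,q_i,v_i,s_l,f_l$. After blowing up $Y$ we have
morphisms
\[
P_i:Y\to\mathcal C,\qquad \pi_l:Y\to\Gamma_l .
\]
The forms $\theta_j=\sum_iP_i^*\omega_j$ are holomorphic on $Y$. A component of a
general fibre of $\pi_2$ covers $\Gamma_1$, and on this component the pull-back of
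$f_1ds_1$ equals $\theta_2$. Hence $f_1ds_1$ is holomorphic on $\Gamma_1$. In the
same way $f_2ds_2$ is holomorphic on $\Gamma_2$.

Let $\zeta\in H_1(Y,\mathbb Q)$ satisfy $\pi_{1*}\zeta=0$ and $\pi_{2*}\zeta=0$, and
put $\gamma=\sum_iP_{i*}\zeta$. By (\ref{split}),
\[
\oint_{\gamma-\iota\gamma}\Omega=2\oint_\gamma\Omega=2\oint_\zeta\theta_2=0 .
\]
Our choice of $(h,k)$ gives $\gamma=\iota\gamma$. Since $\omega_1$ and $\omega_3$
are odd, the periods of $\theta_1$ and $\theta_3$ over $\zeta$ vanish. So the classes
of these forms lie in
$\pi_1^*H^1(\Gamma_1,\mathbb C)+\pi_2^*H^1(\Gamma_2,\mathbb C)$. Taking the
components of type $(1,0)$ in the Hodge decomposition, we get
\bq\label{split3}
\theta_j=f_{j1}(s_1)\,ds_1+f_{j2}(s_2)\,ds_2,\qquad j=1,2,3,
\eq
where $f_{2l}=f_l$.

\medskip\noindent\emph{Step 3: two more points on the line.}
By (\ref{rel}) and (\ref{split3}), $f_{1l}+2Tf_{2l}+rf_{3l}=0$. For each $l$ with
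$f_{2l}\not\equiv0$ put
\[
u_{3+l}=h+\frac{f_{1l}}{2f_{2l}},\qquad q_{3+l}=\frac{f_{3l}}{2f_{2l}},\qquad
\psi_{3+l}=-f_{2l}\,ds_l .
\]
For $i=1,2,3$ put $\psi_i=\Omega(P_i)$. We obtain at most five triples
$(u_i,q_i,\psi_i)$ such that
\[
u_i+rq_i=\alpha,\qquad \sum_i\psi_i=0 .
\]
Each triple is expressed through a single variable $y_i$, which is a local parameter
of $P_i$ or one of $s_1,s_2$. Differentiating the first equation, we get
\[
\Bigl(\frac{du_i}{dy_i}+r\frac{dq_i}{dy_i}\Bigr)dy_i=d\alpha-q_i\,dr .
\]
Recall that $(r,\alpha)$ are local coordinates. It follows that
$\psi_i=\rho_i(d\alpha-q_i\,dr)$ for some functions $\rho_i$. All the forms
$q_i^j\psi_i$ are closed. Therefore the sums $m_j=\sum_i\rho_iq_i^j$ satisfy
\[
m_0=0,\qquad \partial_\alpha m_{j+1}=-\partial_rm_j .
\]
By induction every $m_j$ is a polynomial in $\alpha$.

\medskip\noindent\emph{Step 4: the contradiction.}
Fix $r$ and consider
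\bq\label{pade}
\sum_i\frac{\rho_i}{\lambda-q_i}=\sum_{j\geq0}\frac{m_j}{\lambda^{j+1}} .
\eq
Combine the terms on the left for which the functions $q_i(\alpha)$ coincide, and
drop the terms whose coefficient is then identically zero. The functions
$q_1,q_2,q_3$ are distinct and there are at most two others. So one of the first
three terms, say the first, is not combined with any other. It is not dropped,
because $P_1$ moves with $\alpha$ and $\Omega\neq0$.

Suppose that $\nu$ terms remain, and write (\ref{pade}) as $D_1(\lambda)/D(\lambda)$
with $D=\prod(\lambda-q_i)$. The coefficients of $D$ solve a linear system with
entries $m_j$ and with determinant
\[
\det\,(m_{i+j})_{i,j=0}^{\nu-1}=\prod_i\rho_i\prod_{i<j}(q_i-q_j)^2\not\equiv0 .
\]
So the coefficients of $D$, and then those of $D_1$, are rational in $\alpha$. Hence
$\rho_1=D_1(q_1)/D'(q_1)$ is a rational function $\rho(\alpha,q_1)$. This means that
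\[
\Omega=\rho(u+rq,\,q)\,d(u+rq)
\]
on an open subset of $\mathcal C$, and therefore on all of $\mathcal C$. The
right-hand side is even under $\iota$, whereas $\Omega$ is odd and nonzero. This
contradiction proves Theorem \ref{th3}. \qed

\begin{cor}
Assume (\ref{gen}). Let $s_1,s_2$ be analytic functions on an open subset of
$\mathcal O_{ab}$, algebraic in $x,J$, such that $s_1,s_2,H_1,H_2$ are local
coordinates. Then there are no analytic functions $\xi_i=\xi_i(s_i,H_1,H_2)$ with
\[
\omega=ds_1\wedge d\xi_1+ds_2\wedge d\xi_2 .
\]
In other words, $s_1,s_2$ do not separate the Hamilton--Jacobi equation, even with
transcendental momenta.
\end{cor}

\begin{proof}
Otherwise comparison with (\ref{aa}) gives
$\theta_2=\sum_i(\partial\xi_i/\partial H_2)\,ds_i$ on the level surfaces. The
coefficients are algebraic functions on a generic level surface, because $\theta_2$
and $s_i$ are algebraic. So (\ref{def}) holds for an open set of real values
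$(h,k)$, contrary to Theorem \ref{th3}.
\end{proof}

\begin{rem}
The coordinates of \cite{ts10} were found from a second Poisson bivector $P'$,
compatible with the canonical one and such that $\{H_1,H_2\}'=0$. For any such
bivector, if the two eigenvalues of the recursion operator form local coordinates
together with $H_1,H_2$, then they are coordinates of separation \cite{fp03}. By the
Corollary, under (\ref{gen}) no bivector with these properties has algebraic
entries. So a polynomial ansatz in the momenta with algebraic coefficients cannot
produce one, whatever its degree.
\end{rem}

\section{Conclusion}

The variables of \cite{ts10} are the specialization to $b=\ve=0$ of three pairs of
variables that exist on every leaf $\mathcal O_{ab}$ for the whole family (\ref{H}).
At $b\neq0$ they are three points of a genus four curve whose projections to a plane
cubic are collinear. The motion takes place on the intersection of the theta divisor
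with a translate of the three-dimensional Prym variety, and it is described by
(\ref{theta}). Apart from the axially symmetric case, the three points can be
replaced by two algebraic variables if and only if $b\delta=0$.

We have not considered the gyrostatic term or the quantum counterpart of
(\ref{can}).

\end{document}
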